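# The $L^1$-relaxed area of vortices of every degree and in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bellettini, Elshorbagy and Scala computed the $L^1$-relaxed area of the graph of $x/|x|$ on a planar disc. We compute it for planar vortices of every degree on every bounded open set, and for dipoles. The answer is given by a convex problem with no free boundary. In dimension $n\ge3$ we compute the relaxed area of every map in $W^{1,n-1}(\Omega;\mathbb S^{n-1})$ on a Lipschitz domain. Its singular part is a minimal connection for an explicit catenoid cost.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be bounded and open. For $v:\Omega\to\mathbb R^n$ put $\mathcal A(v,E)=\int_E|\mathcal M(\nabla v)|\,dx$, where $\mathcal M$ is the vector of the minors of all orders $0,\dots,n$. The relaxed area is

$$\overline{\mathcal A}(u,\Omega)=\inf\Big\{\liminf_k\mathcal A(v_k,\Omega):\ v_k\in C^1(\Omega;\mathbb R^n),\ v_k\to u\text{ in }L^1\Big\}.$$

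If $u\in W^{1,n-1}(\Omega;\mathbb S^{n-1})$, then $\det\nabla u=0$ and $\mathcal A(u,\Omega)<\infty$. We study

$$\operatorname{Gap}(u,\Omega)=\overline{\mathcal A}(u,\Omega)-\mathcal A(u,\Omega).$$

We write $\omega_n=|B_1|$, $\sigma_n=n\omega_n$ and $r(x)=\operatorname{dist}(x,\partial\Omega)$.

### Previous results

- Acerbi and Dal Maso [1] proved in every dimension that $\operatorname{Gap}(x/|x|,B_l)=\omega_n$ for large $l$, and that the gap is smaller for small $l$.
- For $n=2$, Bellettini, Elshorbagy and Scala computed $\operatorname{Gap}(x/|x|,B_l)$ for all $l$. The lower bound is in [3] and the upper bound is in [4]. The value is that of a Plateau problem with a partially free boundary [5]. It equals $\pi$ beyond a threshold $l_0>1/2$.
- For general $u\in W^{1,1}(\Omega;\mathbb S^1)$, Bellettini, Scala and Scianna [6] proved a non-sharp upper bound by a flat norm of the Jacobian.

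Recently, Mucci and Scala [13] treated other polyconvex integrands for $x/|x|$ on large balls. They describe the planar vortex and the triple junction [14] as the only nontrivial examples for which the relaxed area has been computed.

### New results in the plane

Let $d\ge1$ be an integer, $l>0$ and $Q=(0,l)\times(-\pi d,\pi d)$. A *competitor* is a Lipschitz function $f:\overline Q\to(0,1]$ of $(z,\theta)$ that equals $1$ on $\{z=l\}\cup\{|\theta|=\pi d\}$. Define

$$\Lambda f=(2f+zf_z,\ f_z,\ f_\theta),\qquad \mathcal P(f)=\frac12\int_Q|\Lambda f|\,dz\,d\theta,\qquad P_d(l)=\inf_f\mathcal P(f).$$

Since $\Lambda$ is linear, this is a convex problem.

**Theorem A.** Let $\Omega\subset\mathbb R^2=\mathbb C$ be bounded and open.

1. Let $0\in\Omega$, $l=\operatorname{dist}(0,\partial\Omega)$ and $u(x)=\varphi(x/|x|)$, where $\varphi:\mathbb S^1\to\mathbb S^1$ is Lipschitz of degree $\pm d$. Then
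$$\overline{\mathcal A}(u,\Omega)=\int_\Omega\sqrt{1+|\nabla u|^2}\,dx+\min\{\pi d,\ P_d(l)\}.$$
2. Let $|p-q|=2l$, $B_l(p)\cup B_l(q)\subset\Omega$ and $u(x)=\big(\frac{x-p}{|x-p|}\big)^d\big(\frac{x-q}{|x-q|}\big)^{-d}$. Then $\operatorname{Gap}(u,\Omega)=2\min\{\pi d,P_d(l)\}$.

The case $\varphi=\mathrm{id}$, $\Omega=B_l$ is the one treated in [3, 4], whose results we do not use. In particular, their free boundary infimum equals $\min\{\pi,P_1(l)\}$.

For $n\ge2$ define

$$c(l)=c_n(l)=\sigma_n\min_{0\le a\le1}\Big\{a^{n-1}l+\int_a^1\sqrt{s^{2n-2}-a^{2n-2}}\,ds\Big\}.\tag{1}$$

This is the area of a half catenoid of length $l$ or of a flat unit ball, whichever is smaller. Let $l_*=0.52769\ldots$ be the root of $l^2+2\log l+1=0$, the classical Goldschmidt threshold.

**Theorem B.** Let $n=2$.

1. $P_d(l)/d$ is strictly decreasing in $d$. For $0<l\le l_*$,
$$d\,c(l)<P_d(l)\le d\,c(l)+0.17 .$$
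2. The equation $P_d(l)=\pi d$ has a unique root $l_d$, and $P_d(l)<\pi d$ exactly when $l<l_d$. Moreover $\frac12<l_1<l_2<\cdots$ and $l_d\to l_*$.
3. As $l\to0$, uniformly in $d$,
$$P_d(l)=2\pi dl-\frac{\pi d}{3}l^3+\frac{62\,\zeta(5)}{\pi^5}l^4+O(dl^5).$$

Thus, for $d\ge2$ and $l<l_d$, a vortex of degree $d$ costs strictly less than $d$ vortices of degree one. The threshold $l_0$ of [4, 5] is our $l_1$.

### New results for general maps

Let $\eta$ be the pull-back of the volume form of $\mathbb S^{n-1}$ under $y\mapsto y/|y|$. It is closed, and $|\eta(y)|=|y|^{1-n}$. For Lipschitz $\phi$ vanishing on $\partial\Omega$, set

$$\langle Ju,\phi\rangle=-\frac1{\sigma_n}\int_\Omega d\phi\wedge u^*\eta .$$

If $u$ has finitely many singular points $p$, with degrees $d_p$, then $Ju=\sum d_p\delta_p$. Call $\phi$ *admissible* if

$$|\phi(x)|\le c(r(x)),\qquad|\phi(x)-\phi(y)|\le2c(|x-y|/2)\qquad(x,y\in\Omega).$$

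Let $\|Ju\|_c$ be the supremum of $\langle Ju,\phi\rangle$ over admissible $\phi$.

**Theorem C.** Let $\Omega\subset\mathbb R^n$ be a bounded Lipschitz domain and $u\in W^{1,n-1}(\Omega;\mathbb S^{n-1})$.

1. If $n\ge3$, then $\overline{\mathcal A}(u,\Omega)=\mathcal A(u,\Omega)+\|Ju\|_c$. In particular, if $0\in\Omega$,
$$\overline{\mathcal A}\Big(\frac x{|x|},\Omega\Big)=\int_\Omega\big(1+|x|^{-2}\big)^{\frac{n-1}2}dx+c_n\big(\operatorname{dist}(0,\partial\Omega)\big).$$
2. If $n=2$, then $\|Ju\|_c\le\operatorname{Gap}(u,\Omega)\le2l_*\|Ju\|_c$, where $2l_*<1.056$.

In part 2 the lower bound is new, and the upper bound follows from [6]. Theorems A and B show that the formula in part 1 fails for $n=2$. We do not obtain an exact formula for arbitrary planar maps.

## 2. Catenoids and a calibration

We use standard facts on $BV$ functions [2] and currents [11], together with three elementary observations.

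- $\overline{\mathcal A}(\cdot,\Omega)$ is $L^1$-lower semicontinuous.
- An integrable, locally Lipschitz map of finite area can be approximated in $L^1$ and in area by maps in $C^\infty(\Omega)$. This follows from the Meyers–Serrin construction, since the area is continuous in $W^{1,n}$ on compact subsets. So $\overline{\mathcal A}\le\mathcal A$ for such maps, and approximating sequences may be taken smooth.
- $\mathcal A(u,\Omega)$ and $\|Ju\|_c$ are continuous on $W^{1,n-1}(\Omega;\mathbb S^{n-1})$. Indeed, only minors of order at most $n-1$ occur, and admissible functions are $\sigma_n$-Lipschitz by Lemma 1(a) below.

The *weighted length* of a Lipschitz path $(x,s)$ in $\mathbb R^m\times[0,\infty)$ is $\sigma_n\int s^{n-1}\sqrt{|x'|^2+s'^2}$.

**Lemma 1.**

(a) The function $c$ is concave and nondecreasing, and $0\le c(l)\le\min\{\omega_n,\sigma_nl\}$.

(b) A path starting at height $s=1$ has weighted length at least $c(l)$ if it reaches $s=0$ or if $\int|x'|\ge l$.

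(c) If $l>0$ and $c(l)<\omega_n$, there is a Lipschitz $\varrho:[0,l]\to(0,1]$ with $\varrho(0)=1$ whose graph has weighted length $c(l)$.

(d) Let $n=2$. Then $c(l)<\pi$ if and only if $l<l_*$. For $0<l\le l_*$ the conclusion of (c) holds with $\varrho(t)=a\cosh((l-t)/a)$ for some $a>0.825$. Moreover $x\mapsto x/(a\cosh(x/a))$ has positive derivative on $[0,l]$.

*Proof.* In (1), $c$ is a minimum of nonnegative, nondecreasing affine functions. Taking $a=0$ and $a=1$ gives the rest of (a).

For (b), let $a$ be the least height on the path and integrate the Cauchy–Schwarz inequality

$$s^{n-1}\sqrt{|x'|^2+s'^2}\ge a^{n-1}|x'|+\sqrt{s^{2n-2}-a^{2n-2}}\,|s'|.\tag{2}$$

The derivative in $a$ of the expression in braces in (1) is $(n-1)a^{n-2}(l-L(a))$, where

$$L(a)=\int_a^1\frac{a^{n-1}\,ds}{\sqrt{s^{2n-2}-a^{2n-2}}}.$$

Since $L(a)\to0$ as $a\to1$, for $l>0$ the minimum is attained at $a=0$ or at an interior point with $L(a)=l$. In the second case, the strictly decreasing solution of $\varrho'=-\sqrt{(\varrho/a)^{2n-2}-1}$, $\varrho(0)=1$, reaches $a$ at time $l$ and gives equality in (2). This proves (c).

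For $n=2$ write $a=1/\cosh\mu$. Critical points satisfy $l=\mu/\cosh\mu$, and the critical value is $\pi(\tanh\mu+\mu/\cosh^2\mu)$. This value minus $\pi$ has the sign of $2\mu-1-e^{-2\mu}$, whose only root is $\mu_*=0.63923\ldots$. On $[0,\mu_*]$ the function $\mu/\cosh\mu$ has positive derivative, and its final value is $e^{-\mu_*}=l_*$. Since $1/\cosh\mu_*>0.825$, (d) follows. ∎

By concavity,

$$|c(r(x))-c(r(y))|\le c(|x-y|)\le2c(|x-y|/2).$$

So $c\circ r$ is admissible, and $\|d\,\delta_0\|_c=d\,c(r(0))$.

Let $G_u$ be the current carried by the graph of $u$. Its mass is $\mathcal A(u,\Omega)$. The next lemma is the standard decomposition of Cartesian currents [11].

**Lemma 2.** Let smooth maps $v_k$ of bounded area converge in $L^1$ to $u\in W^{1,n-1}(\Omega;\mathbb S^{n-1})$. Along a subsequence, $G_{v_k}\rightharpoonup T=G_u+S$ in $\Omega\times\mathbb R^n$. Here $\partial T=0$, and $\|T\|=\|G_u\|+\|S\|$ as measures.

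*Proof.* The Federer–Fleming theorem gives an integer rectifiable limit $T$ without boundary. Let $\Gamma$ be the graph of $u$ over a set of full measure on which $u$ is countably Lipschitz. Tangent planes of rectifiable sets agree almost everywhere on their intersection. So the restriction of $T$ to $\Gamma$ is $G_u$ times an integer-valued function.

Since $T(\psi\,dx)=\int\psi(x,u(x))\,dx$ for all test functions $\psi$, this function is $1$ almost everywhere. Hence $S$ is the restriction of $T$ to the complement of $\Gamma$. ∎

**Proposition 3.** For every $n\ge2$, every bounded open $\Omega$ and every $u\in W^{1,n-1}(\Omega;\mathbb S^{n-1})$, we have $\operatorname{Gap}(u,\Omega)\ge\|Ju\|_c$.

*Proof.* By Lemma 2 and lower semicontinuity of mass, it suffices to show $\mathbf M(S)\ge\langle Ju,\phi\rangle$ for admissible $\phi$.

Give $\mathbb R^n\times[0,\infty)$ the pseudodistance induced by weighted length, and let $Z=\{x\notin\Omega\}\cup\{s=0\}$. By Lemma 1(b), the distance from $(x,1)$ to $Z$ is at least $c(r(x))$ for $x\in\Omega$. The distance from $(x,1)$ to $(y,1)$ is at least $2c(|x-y|/2)$, as one sees by splitting a path into two parts of equal horizontal length.

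So the function equal to $\phi$ on $\Omega\times\{1\}$ and to $0$ on $Z$ is $1$-Lipschitz. Take a McShane extension and compose it with $(x,s)\mapsto(x,\min\{s,1\})$. The result $\Phi$ is bounded and Lipschitz in the Euclidean sense, and

$$\Phi=0\text{ on }Z,\qquad\Phi(\cdot,1)=\phi,\qquad|\nabla\Phi|\le\sigma_ns^{n-1}.$$

Mollify $\operatorname{sign}(\Phi)(|\Phi|-\varepsilon)^+$ at a sufficiently small scale. This gives smooth, uniformly Lipschitz functions $\Phi_\varepsilon$ that converge uniformly to $\Phi$. Each vanishes on a uniform neighbourhood of $Z$ and satisfies $|\nabla\Phi_\varepsilon|\le(1+\varepsilon)\sigma_ns^{n-1}$.

The form $\beta=\sigma_n^{-1}\Phi_\varepsilon(x,|y|)\,\eta(y)$ is smooth and bounded, has compact support in $x$, and satisfies $|d\beta|\le1+\varepsilon$. Since $T$ has finite mass and no boundary, a cutoff in $y$ gives $T(d\beta)=0$. Therefore

$$(1+\varepsilon)\mathbf M(S)\ge S(d\beta)=-G_u(d\beta)=\langle Ju,\Phi_\varepsilon(\cdot,1)\rangle .$$

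As $\varepsilon\to0$, $\nabla_x\Phi_\varepsilon(\cdot,1)\to\nabla\phi$ weakly-$*$ in $L^\infty$, and the claim follows. ∎

## 3. Two constructions

Call a map *conical at $p$* if near $p$ it equals $\psi\big(\frac{x-p}{|x-p|}\big)$ for a Lipschitz $\psi:\mathbb S^{n-1}\to\mathbb S^{n-1}$. Its degree at $p$ is $\deg\psi$.

**Lemma 4 (filling).** Let $v$ be bounded, locally Lipschitz off a finite set $F\subset\Omega$, and conical of degree $d_p$ at each $p\in F$. Then

$$\overline{\mathcal A}(v,\Omega)\le\mathcal A(v,\Omega)+\omega_n\sum_{p\in F}|d_p| .$$

*Proof.* By Hopf's theorem, $\psi$ is Lipschitz homotopic within the sphere to $\psi_0(se^{i\theta},y')=(se^{id_p\theta},y')$. Extend $\psi$ to a Lipschitz map $\Psi$ on $\overline B_1$, using this homotopy for $\frac12\le|x|\le1$ and $2|x|\psi_0(x/|x|)$ for $|x|\le\frac12$. Then $\int|\det\nabla\Psi|=\omega_n|d_p|$.

Replace $v$ in $B_\varepsilon(p)$ by $\Psi((x-p)/\varepsilon)$. The minors of order less than $n$ contribute $O(\varepsilon)$ there. Let $\varepsilon\to0$. ∎

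The next lemma is a version of the thin tube constructions in [1, 4, 9]. Its setting is as follows. The set $F\subset\Omega$ is finite. The map $u$ is sphere-valued, locally Lipschitz on a neighbourhood of $\overline\Omega$ with $F$ removed, and conical at each point of $F$. The segment $I\subset\overline\Omega$ has endpoints in $F\cup\partial\Omega$ and contains no other point of $F$. We choose coordinates $x=(t,x')$ in which $I=[0,L]\times\{0\}$.

**Lemma 5 (tube).** Let $\gamma:[0,L]\times\overline B^{\,n-1}_1\to\mathbb R^n$ be Lipschitz, with $\gamma(t,w)=u(t,0)$ for $|w|=1$ and $0<t<L$. Let $\operatorname{Area}(\gamma)$ be the parametrized area of $(t,w)\mapsto(t,\gamma(t,w))$.

There are uniformly bounded maps $u_\varepsilon$, locally Lipschitz in $\Omega\setminus F$ and equal to $u$ outside an $O(\varepsilon)$-neighbourhood of $I$, such that

$$\limsup_{\varepsilon\to0}\mathcal A(u_\varepsilon,\Omega)\le\mathcal A(u,\Omega)+\operatorname{Area}(\gamma).$$

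If $\gamma$ is sphere-valued and independent of $t$ near an endpoint in $F$, then $u_\varepsilon$ is conical there. The degree changes by $\pm\deg\gamma(t,\cdot)$, with opposite signs at the two ends.

*Proof.* Let $h(t)=\min\{t,L-t\}$. For $0<t<L$ set

$$u_\varepsilon(t,x')=\begin{cases}\gamma\big(t,\ x'/(\varepsilon h)\big),&|x'|\le\varepsilon h,\\ u\big(t,\ 2(|x'|-\varepsilon h)\,x'/|x'|\big),&\varepsilon h\le|x'|\le2\varepsilon h,\end{cases}$$

and put $u_\varepsilon=u$ elsewhere.

In the second region $u_\varepsilon$ is sphere-valued and $|\nabla u_\varepsilon|\le C/h$. Its area there is therefore $O(\varepsilon^{n-1})$.

Over the first region the graph is parametrized by $(t,\varepsilon h(t)w,\gamma(t,w))$. This converges in $W^{1,\infty}$ to $(t,0,\gamma)$, so the area tends to $\operatorname{Area}(\gamma)$.

Under the last hypothesis, the formula is $0$-homogeneous near the endpoint. On a small sphere it collapses a cap and inserts $\gamma(t,\cdot)$ there, so the degrees add. The coordinate $w$ induces opposite orientations on the caps at the two ends. ∎

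In our applications $|\gamma|$ is built from a Lipschitz profile that equals $1$ at the endpoints in $F$. We always make the profile independent of $t$ on two end intervals of length $\delta$, compressing the original profile affinely between them. This changes the area by $O(\delta)$, and we let $\delta\to0$ at the end.

## 4. Proof of Theorem C

Proposition 3 gives both lower bounds. We first prove the upper bound for $n\ge3$.

**Step 1: reduction to finitely many singularities.** We recall the projection argument of [12]; see also [8]. Take $g_k\in C^\infty(\mathbb R^n;\mathbb R^n)$ converging to $u$ in $W^{1,n-1}(\Omega)$. For $|b|<1/4$, let $R_b$ be the retraction of $\mathbb R^n\setminus\{b\}$ onto $\mathbb S^{n-1}$ along rays from $b$. Then $|\nabla R_b(y)|\le C/|y-b|$.

By the theorems of Fubini and Sard, there is a regular value $b_k\notin g_k(\partial\Omega)$ of $g_k$, with $|b_k|<1/4$, such that $u_k=R_{b_k}\circ g_k$ satisfies

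$$\int_{\{|g_k|<1/2\}}|\nabla u_k|^{n-1}\le C\int_{\{|g_k|<1/2\}}|\nabla g_k|^{n-1}\longrightarrow0 .$$

Since $R_b\circ u=u$, on $\{|g_k|\ge1/2\}$ we have

$$|\nabla u_k-\nabla u|\le C|\nabla g_k-\nabla u|+C\min\{1,|g_k-u|\}\,|\nabla u| .$$

Hence $u_k\to u$ in $W^{1,n-1}$. By the observations opening Section 2, we may assume that $u$ is smooth near $\overline\Omega$ except on a finite set $F\subset\Omega$. We may also assume that at each $p\in F$ the degree is $\pm1$, and that $|\nabla u|\le C/|x-p|$ nearby.

**Step 2: matching.** Define a metric on $\Omega\cup\{*\}$ by

$$\Delta(x,*)=c(r(x)),\qquad\Delta(x,y)=\min\big\{2c(|x-y|/2),\ c(r(x))+c(r(y))\big\}.$$

The triangle inequality holds because $2c(|x-y|/2)$ is a metric for which $c\circ r$ is $1$-Lipschitz. The admissible functions are exactly the $1$-Lipschitz functions for $\Delta$ that vanish at $*$.

Add copies of $*$ to $F$ so that there are as many positive as negative points. By Kantorovich duality and Birkhoff's theorem, as in [9, §4], $\|Ju\|_c$ is the least total $\Delta$-length of a matching of positive with negative points. So $F$ splits into pairs of opposite degree and single points, with

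$$\|Ju\|_c=\sum_{\text{pairs}}2c(|p-q|/2)+\sum_{\text{singles}}c(r(p)),\tag{3}$$

and with $2c(|p-q|/2)<c(r(p))+c(r(q))$ for each pair. The segment joining a pair lies in $\Omega$. Otherwise $r(p)+r(q)\le|p-q|$, which contradicts this strict inequality by concavity.

For each single $p$, choose $p'\notin\overline\Omega$ with $|p-p'|$ close to $r(p)$. Since $n\ge3$, an arbitrarily small displacement of all the endpoints makes the segments $[p,q]$ and $[p,p']$ pairwise disjoint. We move the points of $F$ by composing $u$ with a diffeomorphism close to the identity. We then make $u$ conical at $F$ by homogeneous extension inside small balls.

These operations change $u$ arbitrarily little in $W^{1,n-1}$, and change the right side of (3) arbitrarily little. Finally, stop each $[p,p']$ at its first point on $\partial\Omega$.

**Step 3: inserting catenoids.** Consider one segment, of length $L$. Put $l=L$ for a single and $l=L/2$ for a pair. If $c(l)=\omega_n$, leave the segment alone. Otherwise take the profile $\varrho$ of Lemma 1(c), doubled by reflection in the case of a pair.

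The curve $e(t)=u(t,0)$ is Lipschitz. Solving $O'=(e'\otimes e-e\otimes e')O$ with $O(0)=\mathrm{Id}$ gives a Lipschitz curve of rotations with $O(t)e(0)=e(t)$. Choose a Lipschitz map $b:\overline B_1^{\,n-1}\to\mathbb S^{n-1}$ that equals $e(0)$ on the boundary and maps the interior bijectively onto $\mathbb S^{n-1}\setminus\{e(0)\}$. Set

$$\gamma(t,w)=\begin{cases}\varrho(t)\,O(t)\,b(2w),&|w|\le\frac12,\\ \big[(2-2|w|)\varrho(t)+2|w|-1\big]\,e(t),&\frac12\le|w|\le1.\end{cases}$$

The second piece depends only on $(t,|w|)$. It has rank at most $2<n$, and hence zero area. The first piece covers the hypersurface $\{|y|=\varrho(t)\}$ once. So $\operatorname{Area}(\gamma)$ equals $c(l)$ for a single and $2c(l)$ for a pair.

Orient $b$ so as to cancel the degrees at the endpoints in $F$. Apply Lemma 5 on these disjoint segments, and then apply Lemma 4. Each point whose degree was not cancelled costs $\omega_n$, which is its share of (3). Lower semicontinuity gives $\operatorname{Gap}(u,\Omega)\le\|Ju\|_c$.

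**The case $n=2$.** Theorem 1.1 of [6] states that

$$\operatorname{Gap}(u,\Omega)\le\sup\big\{\pi\langle Ju,\psi\rangle:\ \psi\text{ Lipschitz},\ \psi|_{\partial\Omega}=0,\ |\psi|\le1,\ |\nabla\psi|\le2\big\}.$$

Concavity and $c(l_*)=\pi$ give $\min\{\pi,2\pi l\}\le2l_*c(l)$ for all $l$. So $\pi\psi/(2l_*)$ is admissible for every such $\psi$. ∎

## 5. The upper bound in Theorem A

From now on $n=2$. Let $X=\{(x,s,\theta)\in\mathbb R^3:s>0\}$, with the flat metric $dx^2+ds^2+s^2d\theta^2$. This is the universal cover of $\mathbb R^3$ minus an axis.

For a competitor $f$, put $s=\sqrt f$ and consider the surface $(z,\theta)\mapsto(zs,s,\theta)$ in $X$. In the orthonormal frame $(e_x,e_s,e_\theta)$ its tangent vectors are $(s+zs_z,s_z,0)$ and $(zs_\theta,s_\theta,s)$. Their cross product has length $\frac12|\Lambda f|$. So $\mathcal P(f)$ is the area of this surface.

**Lemma 6.** We have $P_d(l)<2\pi dl$. The ratio $P_d(l)/d$ is strictly decreasing in $d$. The function $P_d$ is continuous and strictly increasing in $l$.

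*Proof.* Integration by parts gives

$$\frac12\int_Q(2f+zf_z)=2\pi dl-\frac12\int_Q(1-f).\tag{4}$$

So $\mathcal P(1-\varepsilon g)=2\pi dl-\frac\varepsilon2\int g+O(\varepsilon^2)$ for Lipschitz $g\ge0$ vanishing on the three prescribed sides. This proves the first claim.

Let $\kappa=d'/d>1$ and $\tilde f(z,\theta)=f(z,\theta/\kappa)$. Minkowski's inequality gives

$$\mathcal P(f)^2\ge\big(\mathcal P(\tilde f)/\kappa\big)^2+(1-\kappa^{-2})\Big(\frac12\int_Q|f_\theta|\Big)^2 .$$

By the boundary conditions and (4),

$$\frac12\int_Q|f_\theta|\ge\frac1{2\pi d}\int_Q(1-f)\ge\frac{2\pi dl-\mathcal P(f)}{\pi d}.$$

This stays away from zero along a minimizing sequence, which proves the second claim.

After rescaling $z$ to $(0,1)$, the functional becomes $\frac12\int\sqrt{l^2(2f+zf_z)^2+f_z^2+l^2f_\theta^2}$. On this rectangle $\frac12\int(2f+zf_z)\ge\pi d$ by (4). So for $l'>l$, again by Minkowski's inequality,

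$$P_d(l)^2+\pi^2d^2(l'^2-l^2)\le P_d(l')^2\le(l'/l)^2P_d(l)^2 .$$

This proves the last claim. ∎

**Lemma 7.** In the definition of $P_d(l)$ one may require $f$ to be nondecreasing in $z$.

*Proof.* Let $f^*(\cdot,\theta)$ be the nondecreasing rearrangement of $f(\cdot,\theta)$. One-dimensional rearrangement does not increase Lipschitz constants and is a contraction in the supremum norm. So $f^*$ is a competitor.

Consider

$$O_f=\{(x,s,\theta):\ 0<s<1,\ |\theta|<\pi d,\ |x|<ls,\ f(|x|/s,\theta)<s^2\}.$$

Its relative boundary in $\{0<s<1,\ |\theta|<\pi d\}$ consists of two copies of the part of the surface where $f<1$. So its relative perimeter is $2\mathcal P(f)-2|\{f=1\}|$.

The Steiner symmetral of $O_f$ in the $x$ direction is $O_{f^*}$. Steiner symmetrization does not increase the perimeter in any cylinder $\mathbb R\times B$ with $B$ Borel [10]. This statement is local in $B$, so it holds in $X$. Since $|\{f^*=1\}|=|\{f=1\}|$, we get $\mathcal P(f^*)\le\mathcal P(f)$. ∎

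Let $f$ be nondecreasing in $z$. Then $(z,\theta)\mapsto(t,\theta)=(l-z\sqrt f,\theta)$ is a bi-Lipschitz map of $\overline Q$ onto itself. Write $\sqrt f=\varrho(t,\theta)$. The function $\varrho$ is Lipschitz and equals $1$ for $t=0$ and for $|\theta|=\pi d$.

In part 1 of Theorem A, $u$ equals a constant $e\in\mathbb S^1$ on a shortest segment from $0$ to $\partial\Omega$. Apply Lemma 5 with

$$\gamma(t,w)=e\,\varrho(t,\pi dw)\exp\big(\pm i\pi d(w+1)\big),\qquad|w|\le1,$$

choosing the sign that cancels the degree at $0$. Here $\operatorname{Area}(\gamma)=\mathcal P(f)$. Lemmas 4 and 7 now give $\operatorname{Gap}(u,\Omega)\le P_d(l)$. Lemma 4 alone gives $\operatorname{Gap}(u,\Omega)\le\pi d$.

In part 2, $u$ is constant on the open segment from $p$ to $q$. It remains so when we make it conical inside small balls at $p$ and $q$. Using $\gamma$ doubled by reflection at $t=l$, the same argument gives $\operatorname{Gap}(u,\Omega)\le2\min\{\pi d,P_d(l)\}$.

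## 6. The lower bound in Theorem A

**Proposition 8.** Let $u\in W^{1,1}(B_l;\mathbb S^1)$ have degree $d$ on almost every circle $\partial B_t$, $0<t<l$. Then $\operatorname{Gap}(u,B_l)\ge\min\{\pi d,P_d(l)\}$.

This implies both lower bounds in Theorem A. Indeed, $\overline{\mathcal A}(u,\cdot)$ is superadditive on disjoint open sets, and the gap outside the closed discs is nonnegative by Proposition 3. A reflection of the target handles degree $-d$.

If $l\ge l_*$, Proposition 3 with $\phi(x)=c(l-|x|)$ gives $\operatorname{Gap}\ge d\,c(l)=\pi d$. So assume $l<l_*$ in the rest of this section.

We first solve a scalar problem and then reduce to it. The reduction implements the idea of angular Steiner symmetrization from [3] through an explicit winding function.

### 6.1. A scalar problem

Let $H=(0,l)\times(0,1)$ and $H^+=[0,l)\times(0,1]$, with coordinates $(t,s)$. For an integer $j\ge0$, let $\mathcal W_j$ be the class of functions $U:H\to[0,2\pi j]$ that are $BV$ on $H\cap\{s>\varepsilon\}$ for every $\varepsilon>0$. Extend $U$ by $0$ for $t<0$, and by $2\pi j$ for $t>0$, $s>1$. For measurable $G\subset H$ put

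$$\mathcal E(U,G)=\int_H\sqrt{4\cdot\mathbf 1_G+s^2|\nabla U|^2}\,dt\,ds+\int_{H^+}s\,d|D^{\rm sing}U| .$$

Let $\varrho$ be the catenary of Lemma 1(d), let $C$ be its graph, and let $K=\{(t,s)\in H:s<\varrho(t)\}$. By Lemma 1(d),

$$K\supset H\cap\big(\{s\le4/5\}\cup\{l-t>ls\}\big).\tag{5}$$

**Lemma 9.** If $j\ge1$, $U\in\mathcal W_j$ and $G\supset\{U>0\}\setminus K$ up to a null set, then $\mathcal E(U,G)\ge P_j(l)$.

*Proof.* **Step 1: we may assume $U=0$ on $K$.** Let $2\pi\Phi$ be the weighted distance to $\{t=l\}\cup\{s=0\}$. Then $|\nabla\Phi|\le s$. By Lemma 1, $C$ is a shortest path from $(0,1)$ to this set. So $\Phi$ decreases along $C$ at rate $s$ per unit Euclidean length.

For $U$ smooth on $\overline K$, Stokes' formula gives $\int_KdU\wedge d\Phi=\int_{\partial K}U\,d\Phi$. Since $\Phi$ vanishes on the bottom and right sides of $K$,

$$\int_CsU\,d\mathcal H^1\le\int_Ks\,d|DU|+\int_0^1s\,|U(0^+,s)|\,ds .\tag{6}$$

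By strict approximation, (6) holds for $U\in BV(K)$, with traces taken from inside $K$. It also holds for $U\in\mathcal W_j$, because cutting off a bounded function in $\{s<\varepsilon\}$ costs $O(\varepsilon)$ in weighted variation.

Replacing $U$ by $U\mathbf 1_{H\setminus K}$ increases the jump cost on $C$ by at most the left side of (6). It saves at least the right side. So we may assume that $U=0$ on $K$ and $G=\{U>0\}$.

**Step 2: rearrangement along rays.** Use the variable $x=l-t$ and extend $U$ evenly in $x$. By (5), $U=0$ in $\{0<s<1\}$ wherever $|x|>ls$ or $s<4/5$. Define

$$E=\{(x,s,\theta)\in X:\ s<1,\ 2|\theta|\ge U(x,s)\},\qquad R=[-l,l]\times[-\pi j,\pi j].$$

For $V\subset\mathbb R^2$, write $\widehat V=\{(x,s,\theta)\in X:(x/s,\theta)\in V\}$.

In $\{s<1\}$, the reduced boundary of $E$ consists of the generalized graphs $\theta=\pm U/2$, with their parts in $\{\theta=0\}$ removed. By the perimeter formula for subgraphs, their total area is

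$$\int_{\{U>0\}}\sqrt{4+s^2|\nabla U|^2}+\int s\,d|D^{\rm sing}U|,$$

with both integrals taken in $\mathbb R\times(0,1)$. The boundary of $E$ in $\widehat R\cap\{s=1\}$ has area $\int_{-l}^l(2\pi j-U(x,1^-))\,dx$. Hence $\operatorname{Per}(E;\widehat R)\le2\mathcal E(U,G)$.

Now set

$$f(z,\theta)=\int_0^12s\,\mathbf 1_E(zs,s,\theta)\,ds .$$

Then $16/25\le f\le1$, $f$ is even in $z$, and $f=1$ outside $R$.

Let $V\supset R$ be bounded and open, and let $\xi=(\xi_0,\xi_1,\xi_2)\in C_c^\infty(V;\mathbb R^3)$ with $|\xi|\le1$. Consider the field $Y=\xi_0e_s-\xi_1e_x-\xi_2e_\theta$ on $X$, with $\xi$ evaluated at $(z,\theta)=(x/s,\theta)$. We have

$$\operatorname{div}Y=\frac1s\big(\xi_0-z\partial_z\xi_0-\partial_z\xi_1-\partial_\theta\xi_2\big),$$

and the volume element is $s^2\,dz\,ds\,d\theta$. Therefore, with $\Lambda f$ understood as a distribution,

$$\frac12\langle\Lambda f,\xi\rangle=\int_E\operatorname{div}Y\le\operatorname{Per}(E;\widehat V).$$

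The axis does not contribute, since the flux through $\{s=\varepsilon\}$ is $O(\varepsilon^2)$. Thus $f\in BV_{\rm loc}$. Letting $V$ decrease to $R$ gives

$$\tfrac12|\Lambda f|(R)\le2\mathcal E(U,G).\tag{7}$$

**Step 3: smoothing.** For $\kappa>1$, the function $f_\kappa(z,\theta)=f(\kappa z,\kappa\theta)$ equals $1$ near $\partial R$. A change of variables gives $|\Lambda f_\kappa|(R)\le|\Lambda f|(\kappa R)$.

Mollify $f_\kappa$ with a radial kernel at a small scale $\varepsilon$. Mollification commutes with $\Lambda$ up to an error of $L^1$ norm at most $\varepsilon|Df_\kappa|(\mathbb R^2)$. The mollified function is even in $z$, and its restriction to $R\cap\{z\ge0\}$ is a competitor for $P_j(l)$. Letting $\varepsilon\to0$ and then $\kappa\to1$ gives $2P_j(l)\le\frac12|\Lambda f|(R)$. Now use (7). ∎

**Lemma 10.** Let $U\in\mathcal W_\nu$ equal $2\pi\nu$ on $I\times(0,4/5)$, where $I\subset(0,l)$ has positive measure. Then $\mathcal E(U,\emptyset)\ge\nu\min\{\pi,2\pi l\}$.

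*Proof.* Put $M=2\pi\nu$ and

$$\mu=\operatorname*{ess\,inf}_{4/5<s<1}\ \operatorname*{ess\,sup}_{0<t<l}U(t,s).$$

We bound $\int_{H^+}s\,d|DU|$ by slicing. In $\{s<4/5\}$, almost every horizontal slice passes from $0$ to $M$. This contributes at least $\frac8{25}M$.

In $\{s>4/5\}$, the coarea formula gives $|DU|=|D\min\{U,\mu\}|+|D\max\{U,\mu\}|$. Almost every horizontal slice of $\min\{U,\mu\}$ has variation at least $\mu$, which contributes $\frac9{50}\mu$. Almost every vertical slice of $\max\{U,\mu\}$ has essential infimum $\mu$ on $(4/5,1)$ and equals $M$ for $s>1$. This contributes at least $\frac45l(M-\mu)$.

The sum is

$$\frac\mu2+(M-\mu)\Big(\frac8{25}+\frac45l\Big)\ge M\min\Big\{\frac12,l\Big\},$$

because $l\le8/5$. ∎

**Lemma 11.** Let $W\in\mathcal W_d$. Suppose there are measurable functions $m:(0,l)\to[0,1]$ and $\iota:(0,l)\to\{0,\dots,d\}$ such that $W(t,s)=2\pi\iota(t)$ for $s<m(t)$. Then

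$$\mathcal E(W,\{s>m(t)\})\ge\min\{\pi d,P_d(l)\}.$$

*Proof.* Let $\nu$ be the essential supremum of $\iota$ on $\{m>4/5\}$, or $0$ if this set is null. Put

$$j=d-\nu,\qquad U_1=\min\{W,2\pi\nu\}\in\mathcal W_\nu,\qquad U_2=W-U_1\in\mathcal W_j,$$

and let $G=\{s>m(t)\}\cap\{U_2>0\}$.

By the coarea formula, $|DW|=|DU_1|+|DU_2|$. Also $\nabla U_1=0$ almost everywhere on $\{U_2>0\}$, and $\nabla U_2=0$ almost everywhere on its complement. Hence

$$\mathcal E(W,\{s>m(t)\})\ge\mathcal E(U_1,\emptyset)+\mathcal E(U_2,G).$$

If $(t,s)\notin K$ and $s<m(t)$, then $m(t)>4/5$ by (5). So $U_2=0$ at almost every such point, and Lemma 9 applies to $(U_2,G)$ if $j\ge1$. Lemma 10 applies to $U_1$ if $\nu\ge1$. With the convention $P_0=0$, the right side is therefore at least

$$\nu\min\{\pi,2\pi l\}+P_j(l)\ge\frac\nu d\min\{\pi d,P_d(l)\}+\frac jdP_d(l)\ge\min\{\pi d,P_d(l)\}.$$

The first inequality uses Lemma 6. ∎

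### 6.2. The winding function

Let $v\in C^\infty(B_l;\mathbb R^2)$ have finite area, and use polar coordinates $(t,\alpha)$ in $B_l$. Put $\rho=|v|$. On $\{\rho>0\}$ write $v^*\eta=\vartheta_t\,dt+\vartheta_\alpha\,d\alpha$. For $s>0$ define

$$W(t,s)=\int_{\{\alpha:\ \rho(t,\alpha)>s\}}\vartheta_\alpha\,d\alpha,\qquad N(t,s)=\#\{\alpha:\rho(t,\alpha)=s\},$$

and set $W=N=0$ for $t\le0$. Let $m(t)=\min_\alpha\rho(t,\alpha)$. We record three properties:

- $|W(t,s)|\le s^{-1}\int_0^{2\pi}|v_\alpha|\,d\alpha$.
- For $s<m(t)$, $W(t,s)$ is $2\pi$ times the winding number of $v(t,\cdot)$.
- For $m(t)<s<\max_\alpha\rho(t,\alpha)$, we have $N(t,s)\ge2$.

**Lemma 12.** For every $\lambda>0$, the vector measure $(N\,dt\,ds,\ s\,DW)$ has total variation at most $\mathcal A(v,\{|v|<\lambda\})$ on $[0,l)\times(0,\lambda)$.

*Proof.* Let $\psi\in C_c^\infty((-\infty,l)\times(0,\infty))$ and $\Psi(t,s)=\int_0^s\psi(t,\tau)\,d\tau$. Fubini's theorem gives

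$$\int W\psi_s\,dt\,ds=\int\psi(t,\rho)\vartheta_\alpha\,dt\,d\alpha,\qquad\int W\psi_t\,dt\,ds=\int\Psi_t(t,\rho)\vartheta_\alpha\,dt\,d\alpha .$$

The form $\Psi(t,\rho)\,v^*\eta$ is smooth on $[0,l)\times\mathbb S^1$ and vanishes near $t=l$. Its restriction to $\{t=0\}$ is zero, because $v(0,\cdot)$ is constant. Since $v^*\eta$ is closed, Stokes' theorem gives

$$\int\Psi_t(t,\rho)\vartheta_\alpha\,dt\,d\alpha=-\int\psi(t,\rho)(\rho_t\vartheta_\alpha-\rho_\alpha\vartheta_t)\,dt\,d\alpha .$$

The one-dimensional area formula gives $\int N\psi\,dt\,ds=\int\psi(t,\rho)|\rho_\alpha|\,dt\,d\alpha$.

So $(N\,dt\,ds,\ sD_tW,\ sD_sW)$ is the push-forward under $(t,\alpha)\mapsto(t,\rho)$ of

$$\big(|\rho_\alpha|,\ \rho(\rho_t\vartheta_\alpha-\rho_\alpha\vartheta_t),\ -\rho\vartheta_\alpha\big)\,dt\,d\alpha .$$

The norm of this density is $\sqrt{|v_\alpha|^2+\det(v_t,v_\alpha)^2}$, which is at most $t\,|\mathcal M(\nabla v)|$. ∎

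For almost every $\lambda\in(0,1)$, the trace of $W$ on $\{s=\lambda\}$ is $W(\cdot,\lambda)$. Fix such a $\lambda$. Truncate $W(\lambda t,\lambda s)$ to the interval $[0,2\pi d]$, and apply Lemma 11 with the function $\min\{1,m(\lambda t)/\lambda\}$ in place of $m$.

The energy scales by $\lambda^2$. Truncation increases neither $|DW|$ nor $|W-2\pi d|$. So Lemma 12 and the bound $N\ge2$ give

$$\lambda^2\min\{\pi d,P_d(l)\}\le\mathcal A(v,\{|v|<\lambda\})+2|I_\lambda(v)|+\lambda\int_0^l|W(t,\lambda)-2\pi d|\,dt,\tag{8}$$

where $I_\lambda(v)=\{t\in(0,l):\max_\alpha\rho(t,\alpha)<\lambda\}$.

### 6.3. Proof of Proposition 8

Let $v_k\to u$ in $L^1$ be smooth maps whose areas converge to a finite limit. Let $W_k$ be their winding functions. By Lemma 12 and the first property above, $W_k$ is bounded in $BV((0,l)\times(\frac12,1))$.

Pass to a subsequence for which Lemma 2 applies, the measures $\|G_{v_k}\|$ converge weakly-$*$ to a finite measure $\mathfrak m$, and

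$$W_k(\cdot,\lambda)\to W_\infty(\cdot,\lambda)\quad\text{in }L^1(0,l)\text{ for almost every }\lambda\in(\tfrac12,1).$$

Fix such a $\lambda$ for which also $\mathfrak m(\{|y|=\lambda\})=0$ and (8) holds for every $k$. These conditions exclude only a null set.

Since

$$2\pi(1-\lambda)\int_{I_\lambda(v_k)}t\,dt\le\|v_k-u\|_{L^1},$$

we have $|I_\lambda(v_k)|\to0$.

For $g\in C_c(0,l)$ with $|g|\le1$, consider the form

$$\beta=\mathbf 1_{\{|y|>\lambda\}}\,g(|x|)\,d|x|\wedge\eta(y).$$

It has norm at most $1/\lambda$, has compact support in $x$, and tends to $0$ as $|y|\to\infty$. It is continuous off an $\mathfrak m$-null set. Hence $G_{v_k}(\beta)\to G_u(\beta)+S(\beta)$.

Now $G_{v_k}(\beta)=\int g(t)W_k(t,\lambda)\,dt$ and $G_u(\beta)=2\pi d\int g$. Taking the supremum over $g$ yields

$$\lambda\int_0^l|W_\infty(t,\lambda)-2\pi d|\,dt\le\|S\|(\{|y|>\lambda\}).$$

With (8), this gives

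$$\liminf_k\mathcal A(v_k,\{|v_k|<\lambda\})\ge\lambda^2\min\{\pi d,P_d(l)\}-\|S\|(\{|y|>\lambda\}).$$

On the other hand, Lemma 2 and lower semicontinuity of mass on the open set $\{|y|>\lambda\}$ give

$$\liminf_k\mathcal A(v_k,\{|v_k|>\lambda\})\ge\mathcal A(u,B_l)+\|S\|(\{|y|>\lambda\}).$$

Add the two inequalities and let $\lambda\to1$. This proves Proposition 8, and hence Theorem A. ∎

## 7. Proof of Theorem B

**Part 1.** Monotonicity is in Lemma 6. Theorem A and Proposition 3 give $P_d(l)/d\ge c(l)$ for all $d$. The inequality is strict because the left side is strictly decreasing in $d$.

For $l\le l_*$, Lemma 1(d) shows that the catenary can be written as $(x,s)=(z\sqrt{f_0(z)},\sqrt{f_0(z)})$, with $f_0$ Lipschitz, $a^2\le f_0\le1$ and $f_0(l)=1$. Take $f=1-\chi(\theta)(1-f_0(z))$, where $\chi$ equals $1$ except in two end intervals of length $\varepsilon$, on which it falls linearly to $0$. Letting $\varepsilon\to0$ gives

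$$P_d(l)\le d\,c(l)+\int_0^l(1-f_0)\,dz\le d\,c(l)+l_*(1-0.825^2)<d\,c(l)+0.17 .$$

**Part 2.** By Lemma 6 and part 1, $P_d$ is continuous and strictly increasing, and $P_d(\frac12)<\pi d<P_d(l_*)$. This gives a unique $l_d\in(\frac12,l_*)$. Since $P_{d+1}(l_d)<\pi(d+1)$, we have $l_{d+1}>l_d$. If $l<l_*$, then $d\,c(l)+0.17<\pi d$ for large $d$. So $l_d\to l_*$.

**Part 3.** Let $h$ solve $-\Delta h=2$ in $(-l,l)\times(-\pi d,\pi d)$ with zero boundary values. Then $0\le h\le l^2-z^2$. Odd reflection across the sides and the interior gradient estimate on discs of radius $l$ give $|\nabla h|\le Cl$. All constants below are independent of $d$.

Since $h$ is even in $z$, every Lipschitz $g$ vanishing on the three prescribed sides of $Q$ satisfies

$$\int_Q\nabla g\cdot\nabla h=2\int_Qg,\qquad-\int_Qzg_z=\int_Qg .\tag{9}$$

For the upper bound, take $f=1-h$, and put $b=2f+zf_z=2+O(l^2)$. Then $|\Lambda f|\le b+|\nabla h|^2/(2b)$. By (4) and (9),

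$$P_d(l)\le2\pi dl-\frac14\int_Qh+O(dl^5).$$

For the lower bound, put $q=\frac18|\nabla h|^2+C_1l^4$ and $\xi=(1-q,\ zq-\frac12h_z,\ -\frac12h_\theta)$. Then

$$|\xi|^2=1-2C_1l^4+(1+z^2)q^2-zqh_z\le1,$$

provided $C_1$ is a large constant and $l$ is small. For any competitor $f=1-g$, (9) gives

$$\mathcal P(f)\ge\frac12\int_Q\Lambda f\cdot\xi=\int_Q(1-q+gq)\ge\int_Q(1-q)=2\pi dl-\frac14\int_Qh-2\pi C_1dl^5 .$$

Finally, separation of variables gives the classical torsion formula

$$\int_Qh=\frac{4\pi d}3l^3-\frac{256\,l^4}{\pi^5}\sum_{k\ge1\text{ odd}}\frac1{k^5}\tanh\frac{k\pi^2d}{2l}.$$

The sum equals $\frac{31}{32}\zeta(5)$ up to an error exponentially small in $1/l$. This proves the expansion. ∎
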